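\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Aut}{\mathbf{Aut}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hg}{H^1_{\mathrm{gen}}}
\newcommand{\fG}{\mathfrak G}
\newcommand{\fH}{\mathfrak H}
\newcommand{\g}{\mathfrak g}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }
\newenvironment{claim}[1]{\par\medskip\noindent{\bf #1.}\ \itshape}{\par\medskip}

\title{Multiloop algebras and rigid torsors over Laurent polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a finite dimensional algebra over an algebraically closed field $k$ of characteristic $0$. We determine the $n$ for which all forms of $A\otimes k[t_1^{\pm1},\dots,t_n^{\pm1}]$ are multiloop algebras, and show that for every other $n$ there are $|k|$ forms. The main step is a converse to Stavrova's triviality theorem for torsors under isotropic groups.
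\end{abstract}

\maketitle

\head{Introduction.}
Let $k$ be algebraically closed of characteristic $0$, and let $A$ be a finite dimensional algebra whose automorphism group is that of an adjoint or simply connected semisimple group. Pianzola proved that the loop algebras of $A$ account for all $\Aut(A)$-torsors over the punctured line, and that they fall into finitely many classes, which he listed ([Pzl1] Proposition 10). The one variable theory was extended in [Pzl2] and [CGP1].

In $n$ variables, Gille and Pianzola classified the multiloop algebras [GP3]. With Chernousov they showed that every form has the generic fibre of exactly one multiloop algebra [CGP2]. Stavrova proved that the form is isomorphic to this multiloop algebra if the relevant group is totally isotropic [Stv]. Some hypothesis is needed, as is shown by the Margaux algebras, which are of type $A$ and in two variables [GP1]. These works leave open what happens for a general group that is not totally isotropic.

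We prove that the conclusion then always fails. For $n\ge2$, every reductive group over Laurent polynomials in characteristic $0$ that is not totally isotropic has $|k|$ Zariski locally trivial torsors ({\bf 8}). From this we get the exact range of validity of Pianzola's theorem, for an arbitrary finite dimensional $A$ ({\bf 10}). There is a critical nullity $\nu(A)\ge 2$. Below it, all forms are multiloop algebras and they are finite in number. From it on there are $|k|$ forms, even up to automorphisms of the base ring. We compute $\nu$ for all the algebras treated in [Pzl1] Proposition 10 ({\bf 11}). It follows that every simple Lie algebra has, in high enough nullity, infinitely many forms with trivial automorphism group ({\bf 12}).

The same construction shows that every anisotropic semisimple group over any field has infinitely many Zariski locally trivial torsors on the affine plane. Examples of this kind go back to [OS] and [Prm], and Raghunathan [Rgn] obtained them under additional hypotheses on the group.

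Definitions and the known theorems are collected in {\bf 1} and {\bf 2}. After some preparation on algebraic groups ({\bf 3} through {\bf 5}), the torsors are built in {\bf 6} and told apart in {\bf 7}.

\head{0. Conventions and notation.}
The letter $k$ stands for a field and $|k|$ for its cardinality. For $n\ge1$ we put
$$R=k[t_1^{\pm1},\dots,t_n^{\pm1}],\qquad K=k(t_1,\dots,t_n),\qquad F=k((t_1))\cdots((t_n)).$$
Reductive and semisimple groups have connected fibres. A reductive group over a field is {\it totally isotropic} if each of its nontrivial semisimple normal subgroups has a proper parabolic subgroup.

Cohomology is \'etale. For a smooth affine group $\fG$ over an integral scheme $X$, we write $\Hg(X,\fG)\subset H^1(X,\fG)$ for the set of generically trivial classes. If $X$ is smooth over an infinite field and $\fG$ is reductive, these are exactly the Zariski locally trivial classes [FP]. We shall use two elementary facts.

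(0.1) If $X$ is normal and $\mathfrak N\subset\fG$ is a normal subgroup with finite \'etale quotient, then $\Hg(X,\mathfrak N)\to\Hg(X,\fG)$ is onto. Indeed, a rational section of a torsor $E$ gives one of the finite $X$-scheme $E/\mathfrak N$, and the latter extends to $X$.

(0.2) If $k$ is infinite and $X$ is affine of finite type over $k$, then $H^1(X,\fG)$ has at most $|k|$ elements, since a torsor is described by finitely many elements of $k$.

\head{1. Multiloop algebras.}
Let $k'/k$ be a finite Galois extension containing a primitive $m$-th root of unity $\zeta$. Setting $t_i=z_i^m$ makes
$$S=k'[z_1^{\pm1},\dots,z_n^{\pm1}]$$
a Galois extension of $R$ with group $\Gamma=\mu_m(k')^n\rtimes\Gal(k'/k)$. Let $H$ be a linear algebraic $k$-group. An $H$-torsor over $R$ is a {\it loop torsor} if, for some $k'$ and $m$, it is given by a cocycle $\eta:\Gamma\to H(k')\subset H(S)$. A {\it loop form} of a semisimple $k$-group $G$ is the twist of $G_R$ by a loop torsor under $\Aut(G)$.

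Suppose that $k$ is algebraically closed of characteristic $0$, and let $A$ be a finite dimensional $k$-algebra, not necessarily associative. By a {\it form} of $A\otimes R$ we mean an $R$-algebra that is \'etale locally isomorphic to it. Forms are classified by $H^1(R,\Aut(A))$. Commuting automorphisms $\sigma_1,\dots,\sigma_n$ of $A$ of period $m$ define the {\it multiloop algebra}
$$\bigoplus_{i\in\mathbb Z^n}A_i\otimes z_1^{i_1}\cdots z_n^{i_n}\subset A\otimes S,\qquad A_i=\{x\in A:\sigma_jx=\zeta^{i_j}x\text{ for all }j\}.$$
The multiloop algebras are the forms that correspond to loop torsors. The integer $n$ is called the {\it nullity}.

The following is what we need from the existing theory.

\begin{claim}{Theorem 2}
Let $k$ be of characteristic $0$ and let $H$ be a linear algebraic $k$-group.

{\rm (i)} Every class in $H^1(F,H)$ comes from a unique loop class in $H^1(R,H)$.

{\rm (ii)} Let $\fG$ be either $H_R$ or a loop form of a split semisimple group. Two $\fG$-torsors over $R$ that are isomorphic over $F$ are isomorphic over $K$.

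{\rm (iii)} If $\fG$ is a reductive $R$-group and $\fG_K$ is totally isotropic, then $\Hg(R,\fG)$ is trivial.

{\rm (iv)} If $\mathfrak C$ is a finite \'etale commutative $R$-group, then $H^i(R,\mathfrak C)\to H^i(F,\mathfrak C)$ is bijective for all $i$.
\end{claim}

\begin{proof}
These are, in order, [GP3] Theorem 8.1, [CGP2] Theorem 1.2, [Stv] Theorem 1.2, and [GP2] Proposition 3.4.
\end{proof}

By (i) and (ii), every $H$-torsor over $R$ is generically isomorphic to a unique loop torsor. Our first aim is the converse of (iii).

\head{3. Irreducible cocycles.}
In {\bf 3} through {\bf 7} we assume that $n\ge2$ and that $k$ is infinite, of any characteristic. We treat at the same time two Galois coverings $Y=\Spec S\to X$ with group $\Gamma$.

(L) $X=\Spec R$, with $S$ and $\Gamma$ as in {\bf 1}.

(P) $X=\Spec k[t_1,\dots,t_n]$, with $t_i=z_i$, $S=k'[z_1,\dots,z_n]$ and $\Gamma=\Gal(k'/k)$.

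\noindent Let $K'$ be the fraction field of $S$. We regard $Y$ as an open subset of $\mathbb P^n_{k'}$. Its complement is a union of some of the $n+1$ coordinate hyperplanes, each of which is stable under $\Gamma$.

Let $G\ne1$ be a pinned split simply connected semisimple $k$-group, with Borel subgroup $B$. Let $\eta:\Gamma\to\Aut(G)(k')$ be a cocycle. It defines twisted actions $\gamma*x=\eta_\gamma({}^\gamma x)$ on $G$ and on the objects attached to it. We denote by $\fG$ the $X$-group obtained from $G_Y$ by descent along this action. We assume that $\eta$ is {\it irreducible}: no proper parabolic subgroup of $G_{k'}$ is stable under the twisted action. In particular $\Gamma\neq1$. An element $\phi\in\Aut(G)(K')$ is called {\it equivariant} if $\eta_\gamma\,{}^\gamma\phi\,\eta_\gamma^{-1}=\phi$ for all $\gamma$.

Let $\alpha_1,\dots,\alpha_d$ be the positive roots, with $\alpha_1$ simple. Let $\chi$ be their sum, let $\lambda$ be the sum of the positive coroots, and put $e=\langle\chi,\lambda\rangle>0$. Let $V$ be the $G$-submodule of $\bigwedge^d\Lie(G)$ generated by the vector
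$$v=X_{\alpha_1}\wedge\dots\wedge X_{\alpha_d}$$
of weight $\chi$. The group $\Aut(G)$ is the semidirect product of the adjoint group and the finite group of pinned automorphisms, and the latter preserves the line $kv$. So we have a representation $\rho:\Aut(G)\to\mathbf{GL}(V)$, and $\det\rho$ has finite order. The weights of $\lambda$ on $V$ lie between $-e$ and $e$, and the weight space for $e$ is $kv$. Elements of $G$ are viewed in $\Aut(G)$ through conjugation.

Let $D$ be a prime divisor of $\mathbb P^n_{k'}$, with local ring $\cO_D$ and uniformizer $\pi$. For $\phi\in\Aut(G)(K')$, let $o_D(\phi)$ be the least integer $j$ such that $\pi^j\rho(\phi)$ has entries in $\cO_D$. The reduction of this matrix modulo $\pi$ is the {\it leading term} of $\phi$ along $D$. It is nonzero and well defined up to a scalar. Since $\det\rho(\phi)$ is a root of unity, $o_D(\phi)\ge0$. Also
$$o_D(\phi\psi)\le o_D(\phi)+o_D(\psi),$$
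with equality if the product of the leading terms is nonzero. Multiplying $\phi$ on the right by an element of $\Aut(G)(\cO_D)$ changes neither $o_D(\phi)$ nor the image of the leading term.

\begin{claim}{Lemma 4}
There exist $u(T)\in G(k[T])$ and a basis $v_0,\dots,v_s$ of $V$ such that $u(T)v=\sum_i Q_i(T)v_i$, where $Q_0=1$, $Q_1=T$, and the degrees of the polynomials $Q_i$ are strictly increasing.
\end{claim}

\begin{proof}
Put $\mathbf u=\prod_ix_{-\alpha_i}(T_i)$, the $x_\alpha$ being the root homomorphisms. Since the big cell is dense in $G$ and $v$ generates $V$, the map
$$V^*\to k[T_1,\dots,T_d],\qquad \ell\mapsto\ell(\mathbf uv),$$
is injective. The components of $\mathbf uv$ of weights $\chi$ and $\chi-\alpha_1$ are $v$ and $T_1X_{-\alpha_1}v$. The vector
$$X_{-\alpha_1}v=[X_{-\alpha_1},X_{\alpha_1}]\wedge X_{\alpha_2}\wedge\dots\wedge X_{\alpha_d}$$
is nonzero because $G$ is simply connected. Hence the image of $V^*$ contains $1$ and $T_1$. For large $N$, the substitution $T_i=T^{N^{i-1}}$ is injective on this image. Let $u(T)$ be the result of this substitution in $\mathbf u$. We have identified $V^*$ with a subspace of $k[T]$ containing $1$ and $T$. Choose a basis $Q_i$ of it as in the statement, and let $v_i$ be the dual basis.
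\end{proof}

The next result controls isomorphisms at infinity. The idea that a pole produces a parabolic subgroup over the residue field is taken from [Rgn] and [Fdr]. For hermitian spaces see also [KPS].

\begin{claim}{Proposition 5}
{\rm (i)} The group $\fG_K$ has no proper parabolic subgroup.

{\rm (ii)} If $\phi\in\Aut(G)(K')$ is equivariant, then $o_D(\phi)=0$ for every coordinate hyperplane $D$ of $\mathbb P^n_{k'}$.
\end{claim}

\begin{proof}
Let $\kappa=k'(y_1,\dots,y_r)$ be a rational function field on which $\Gamma$ acts, compatibly with its action on $k'$, in such a way that ${}^\gamma y_i\in k'^{\times}y_i$. We claim that $G_\kappa$ has no proper parabolic subgroup stable under the twisted action. The scheme $\mathcal P$ of proper parabolic subgroups of $G$ is projective. Specialization at $y_r=0$ therefore gives a map $\mathcal P(\kappa)\to\mathcal P(k'(y_1,\dots,y_{r-1}))$, and this map commutes with the twisted action. By induction a fixed point in $\mathcal P(\kappa)$ gives one in $\mathcal P(k')$, and there is none. The case $\kappa=K'$ is (i).

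(ii) The function field $\kappa$ of $D$ is of the kind just considered. Suppose that $j=o_D(\phi)>0$, and let $I\subset V_\kappa$ be the image of the leading term. The leading term has determinant zero, so $I\ne V_\kappa$. Moreover $I$ is the reduction of the lattice $\pi^j\rho(\phi)(V\otimes\cO_D)$, so it is stable under the twisted action.

Over the completion of $K'$ at $D$, the Cartan decomposition of the adjoint group gives $\phi=a\,\delta(\pi)^{-1}b$, with $a,b\in\Aut(G)(\widehat\cO_D)$ and $\delta$ a dominant coweight. Thus $I=\rho(\bar a)(I_0\otimes\kappa)$, where $I_0\subset V$ is the weight space of $\delta$ for its largest weight. This subspace contains $v$ and is stable under $B$. On geometric points its stabilizer is therefore a standard parabolic subgroup $P_0$. We have $P_0\ne G$, because $v$ generates $V$ and $I_0\neq V$. Now $\bar a(P_0)$ is the unique parabolic subgroup of $G_\kappa$ whose geometric points form the stabilizer of $I$. It is then stable under the twisted action, contrary to the claim.
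\end{proof}

\head{6. Torsors from hypersurfaces.}
We modify the trivial $\fG$-torsor along a divisor on which $\fG$ splits. Modifications along divisors where a group becomes isotropic are used over the relative projective line in [FP] and [Fdr]. Here we first have to find a suitable divisor.

Call an irreducible polynomial $h\in k'[z_1,\dots,z_n]$ {\it admissible} if its zero set $Z(h)\subset Y$ is nonempty and is disjoint from $Z({}^\gamma h)$ for all $\gamma\ne1$.

Admissible polynomials exist. Choose $f\in S$ whose conjugates ${}^\gamma f$ are distinct, and put
$$\Delta=t_1^N\prod_{\gamma\ne\gamma'}({}^\gamma f-{}^{\gamma'}f)\in S^\Gamma,\qquad h_0=1-\Delta f.$$
For large $N$ the element $h_0$ has at least two monomials, so it is neither zero nor a unit. Let $\gamma\ne1$. At a common zero of $h_0$ and ${}^\gamma h_0$ we would have $\Delta\ne0$ and $f={}^\gamma f$, which is impossible. So any prime factor of $h_0$ in $S$, multiplied by a suitable unit, is admissible.

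Let $h$ be admissible and let $w\in G(S)$. Put
$$g=w\,\lambda(h)^{-1},\qquad g_\gamma=\gamma*g\in G(S[1/{}^\gamma h]),\qquad Y_\gamma=Y\smallsetminus\bigcup_{\gamma'\ne\gamma}Z({}^{\gamma'}h).$$
The open sets $Y_\gamma$ cover $Y$. Any two of them meet in $Y^\circ=Y\smallsetminus\bigcup_\gamma Z({}^\gamma h)$, where all the $g_\gamma$ are regular. The subsheaves $g_\gamma G(\cO_{Y_\gamma})$ of the constant sheaf $G(K')$ therefore glue to a $G$-torsor over $Y$. Since $\gamma'*g_\gamma=g_{\gamma'\gamma}$, the twisted action on $G_{Y^\circ}$ extends to this torsor. By Galois descent we obtain a $\fG$-torsor $E(h,w)$ over $X$. The section $1$ over $Y^\circ$ is invariant, so $E(h,w)$ is generically trivial. Let $\fG(h,w)$ be the twist of $\fG$ by $E(h,w)$.

For a prime divisor $D$ of $Y$, put $g_D=g_\gamma$ if $D=Z({}^\gamma h)$, and $g_D=1$ if $D$ is not of this form. Then $o_D(g_D^{\pm1})\le e$. The pullback of $\fG(h,w)$ to $Y$ has generic fibre $G_{K'}$, and conjugation by $g_D$ identifies $G_{\cO_D}$ with its restriction to $\cO_D$. Let $(h',w')$ be a second pair, with elements $g'_D$. An isomorphism $\fG(h,w)\to\fG(h',w')$ of $X$-groups is then determined by an equivariant $\phi\in\Aut(G)(K')$, and
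\begin{equation}
\phi\,g_D\in g'_D\,\Aut(G)(\cO_D)\quad\text{for all prime divisors $D$ of $Y$.}\tag{6.1}
\end{equation}

We now fix an admissible $h$. Let $\kappa$ be the function field of $Z=Z(h)$, and write $p\mapsto\bar p$ for the map $S\to\kappa$. Because $n\ge2$, one of the variables $z_i$, call it $y$, has image transcendental over $k'$. Choose a discrete valuation $\omega$ of $\kappa$, trivial on $k'$, with $\omega(\bar y)<0$.

Let $M\subset\kappa$ be the image of the space of polynomials of degree at most $2e|\Gamma|\deg h$. Elements with distinct valuations are linearly independent over $k'$, so $\omega$ takes finitely many values on $M\smallsetminus\{0\}$. Let $C$ be the difference between the largest and the smallest of them. We call $p\in S$ {\it large} if $\omega(\bar p)<-C$.

\begin{claim}{Proposition 7}
Let $p\in S$ be large, and let $u$ be as in Lemma 4.

{\rm (i)} Let $h'$ be admissible of the same degree as $h$, and let $w'\in G(S)$. If $\fG(h,u(p))\simeq\fG(h',w')$, then $Z=Z({}^\gamma h')$ for some $\gamma\in\Gamma$.

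{\rm (ii)} If $q$ is large and $\fG(h,u(p))\simeq\fG(h,u(q))$, then $\bar q\in k'\bar p+k'$.

{\rm (iii)} The $X$-group $\fG(h,u(p))$ has no automorphism other than the identity.
\end{claim}

\begin{proof}
(i) Put $g=u(p)\lambda(h)^{-1}$. Then $o_Z(g)=e$, and the image of the leading term of $g$ along $Z$ is the line spanned by
$$\xi(\bar p)=\sum_iQ_i(\bar p)\,v_i.$$
Let $\phi$ correspond to an isomorphism, and consider the matrix
$$\Phi=\Bigl(\prod_{\gamma}{}^\gamma h\cdot{}^\gamma h'\Bigr)^e\rho(\phi)$$
in the basis $(v_i)$. By (6.1) it has no pole on $Y$. By Proposition 5, $\rho(\phi)$ has no pole along the coordinate hyperplanes, including the one at infinity. The entries of $\Phi$ are thus polynomials of degree at most $2e|\Gamma|\deg h$. Divide $\Phi$ by the highest power of $h$ that divides all its entries, and reduce modulo $h$. We see that the leading term of $\phi$ along $Z$ has, up to a scalar, all its entries in $M$.

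Let $(a_i)$, with $a_i\in M$, be a nonzero row of this matrix. The nonzero terms of $\sum_i a_iQ_i(\bar p)$ have valuations $\omega(a_i)+\deg(Q_i)\,\omega(\bar p)$. These are distinct because $p$ is large, so the sum is not zero. Hence the leading term of $\phi$ does not kill $\xi(\bar p)$, and by (6.1)
$$o_Z(\phi)+e=o_Z(\phi g)=o_Z(g'_Z)\le e.$$
It follows that $g'_Z\ne1$, which proves (i). It also follows that $o_Z(\phi)=0$.

(ii) Apply the above with $h'=h$ and $w'=u(q)$. The matrix $\rho(\phi)$ has no pole along $Z$, hence by equivariance none along the conjugates of $Z$. It has none along the other prime divisors of $\mathbb P^n_{k'}$, by (6.1) and Proposition 5. So $\rho(\phi)\in\mathbf{GL}(V)(k')$. Comparing the images of the leading terms in (6.1) for $D=Z$, we get
\begin{equation}
\rho(\phi)\,\xi(\bar p)=\theta\,\xi(\bar q)\quad\text{for some }\theta\in\kappa^\times.\tag{7.1}
\end{equation}
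Let $W_p\subset\kappa$ be the $k'$-span of the $Q_i(\bar p)$, and define $W_q$ likewise. Then $W_p=\theta W_q$.

For a nonzero $Q\in k'[T]$ we have $\omega(Q(\bar p))=\deg(Q)\,\omega(\bar p)$. So the largest value of $\omega$ on $W_p\smallsetminus\{0\}$ is $0$, and it is attained only on $k'$. The next largest is $\omega(\bar p)$, and it is attained only on $k'\bar p+k'$. The same holds for $q$. Therefore $\omega(\theta)=0$. As $\theta=\theta\cdot1$ lies in $W_p$, we get $\theta\in k'$ and $W_p=W_q$. Then $\omega(\bar q)=\omega(\bar p)$, and so $\bar q\in k'\bar p+k'$.

(iii) Take $q=p$. The $Q_i(\bar p)$ are linearly independent over $k'$, so (7.1) shows that $\rho(\phi)$ is the scalar $\theta$. The stabilizer of the line $kv$ is $B$ on geometric points, because no simple reflection fixes $\chi$. Hence $\phi$ normalizes every Borel subgroup of $G$ over an algebraic closure of $K'$. This means that $x^{-1}\phi(x)$ lies in every Borel subgroup, and is thus central, for all $x$. Since $G$ is connected and its centre is finite, $\phi=1$.
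\end{proof}

Fix an integer $N>C+1$. For $c\in k$ the element $p_c=y^N+cy$ is large. We put
$$E_c=E(h,u(p_c)),\qquad \fG_c=\fG(h,u(p_c)).$$
As $\bar y$ is transcendental over $k'$, Proposition 7 shows that {\it the groups $\fG_c$, $c\in k$, are pairwise non-isomorphic, and each has trivial automorphism group}.

\begin{claim}{Theorem 8}
Let $n\ge2$.

{\rm (i)} Let $k$ be any field of characteristic $0$ and let $\fH$ be any reductive $R$-group. Then $\Hg(R,\fH)$ is trivial if $\fH_K$ is totally isotropic, and has cardinality $|k|$ otherwise.

{\rm (ii)} Let $k$ be any field and let $H$ be a reductive $k$-group that is not totally isotropic. Then $k$ is infinite and $\Hg(\mathbb A^n_k,H)$ has cardinality $|k|$.
\end{claim}

\begin{proof}
(i) The first assertion is Theorem 2 (iii). Assume that $\fH_K$ is not totally isotropic. Let $\fH^{sc}$ be the simply connected cover of the derived group, and $\fH^{ad}$ the adjoint group. The map
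\begin{equation}
\Hg(R,\fH^{sc})\to H^1(R,\fH^{ad})\tag{8.1}
\end{equation}
factors through $\Hg(R,\fH)$. By (0.2) it is enough to show that its image has at least $|k|$ elements.

Suppose first that $\fH^{sc}$ is a loop form of a split group $G_0$. Its generic fibre has a nontrivial direct factor with no proper parabolic subgroup. Over $K'$ this factor is a product of simple factors of $G_0$. It thus comes from a decomposition $G_0=G\times G'$ that is stable under the twisted action of $\Gamma$. The cocycle induced on $G$ is irreducible, since a stable parabolic subgroup would descend to $K$. So $\fH^{sc}=\fG\times\fG'$, with $\fG$ as in case (L) of {\bf 3}. The torsors $E_c\times\fG'$ have distinct images under (8.1), because the image determines the twisted group $\fG_c$.

In general, let $G_0$ be the split form of $\fH^{sc}$. By Theorem 2 (i) and (ii) applied to $\Aut(G_0)$, there is a loop form $\fG_0$ of $G_0$ with the same generic fibre as $\fH^{sc}$. By (0.1), $\fH^{sc}$ is the twist of $\fG_0$ by a generically trivial $\fG_0^{ad}$-torsor $E'$. Let $\mathfrak C$ be the centre of $\fG_0$. The boundary of $E'$ in $H^2(R,\mathfrak C)$ dies over $F$, so it vanishes by Theorem 2 (iv). Hence $E'$ lifts to a $\fG_0$-torsor $E$.

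The class of $E_F$ comes from $H^1(F,\mathfrak C)=H^1(R,\mathfrak C)$. After changing $E$ by an element of this group we may assume that $E_F$ is trivial. Then $E_K$ is trivial by Theorem 2 (ii). Twisting by $E$ now identifies (8.1) with the corresponding map for $\fG_0$, and we are in the case already treated.

(ii) Reductive groups over finite fields are quasisplit, so $k$ is infinite. The group $H^{sc}$ has a nontrivial direct factor with no proper parabolic subgroup. This factor is the twist of a split group by an irreducible cocycle of some $\Gal(k'/k)$. We conclude as in the first case of (i), using case (P) of {\bf 3}.
\end{proof}

\head{9. The critical nullity.}
From now on $k$ is algebraically closed of characteristic $0$. Let $A$ be a finite dimensional $k$-algebra and put $H=\Aut(A)$. Let $\mathfrak s$ be the quotient of $\Lie(H)=\operatorname{Der}(A)$ by its solvable radical. We define $\nu(A)$ to be the least $n$ for which there exist a finite abelian subgroup $\Sigma\subset H(k)$ generated by $n$ elements, and a $\Sigma$-stable ideal $\mathfrak a\ne0$ of $\mathfrak s$, with $\mathfrak a^\Sigma=0$. If there is no such $n$ we put $\nu(A)=\infty$. An automorphism of finite order of a nonzero semisimple Lie algebra has a nonzero fixed vector [BM], so $\nu(A)\ge2$.

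We shall use the following standard fact.

(9.1) A finite group $\Sigma$ acting on a semisimple Lie algebra $\mathfrak a$ stabilizes a proper parabolic subalgebra if and only if $\mathfrak a^\Sigma\ne0$.

\noindent Indeed, $\mathfrak a^\Sigma$ is the Lie algebra of a reductive subgroup of the adjoint group. If it is nonzero, $\Sigma$ fixes a nontrivial cocharacter, and hence stabilizes the associated parabolic subalgebra. Conversely, on a stable proper parabolic subalgebra $\mathfrak p$ the linear form $x\mapsto\operatorname{tr}(\operatorname{ad}_{\mathfrak p}x)$ is nonzero and invariant. So $\mathfrak p^\Sigma\ne0$ by complete reducibility.

\begin{claim}{Theorem 10}
Let $k$ be algebraically closed of characteristic $0$, let $A$ be any finite dimensional $k$-algebra, and let $n\ge1$. The following are equivalent.

{\rm (1)} Every form of $A\otimes R$ is isomorphic over $R$ to a multiloop algebra of $A$.

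{\rm (2)} The map $H^1(R,\Aut(A))\to H^1(F,\Aut(A))$ is bijective.

{\rm (3)} The forms of $A\otimes R$ fall into finitely many $R$-isomorphism classes.

{\rm (4)} $n<\nu(A)$.

\noindent If $n\ge\nu(A)$, then the group of $k$-automorphisms of $R$ has exactly $|k|$ orbits on $H^1(R,\Aut(A))$. If moreover $A=A^2$ and the centroid of $A$ is $k$, then the forms of $A\otimes R$ fall into exactly $|k|$ isomorphism classes of $k$-algebras.
\end{claim}

\begin{proof}
We keep the notation of {\bf 9}.

(4) $\Rightarrow$ (1). Every $H$-torsor is generically isomorphic to a loop torsor. It is therefore enough to show that $\Hg(R,{}_\eta H)$ is trivial for every homomorphism $\eta:\Gamma=\mu_m(k)^n\to H(k)$, where ${}_\eta H$ is the twisted group. By (0.1) we may replace ${}_\eta H$ by ${}_\eta H^\circ$. Let $U$ be the unipotent radical of $H^\circ$. The semisimple normal subgroups of ${}_\eta(H^\circ/U)_K$ correspond to the $\Gamma$-stable ideals of $\mathfrak s$. By (4) and (9.1) this group is totally isotropic. So by Theorem 2 (iii), a generically trivial ${}_\eta H^\circ$-torsor reduces to ${}_\eta U$. The lower central series of ${}_\eta U$ has vector bundles as its quotients, whence $H^1(R,{}_\eta U)$ is trivial.

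(1) $\Rightarrow$ (2). This is Theorem 2 (i).

(2) $\Rightarrow$ (3). The absolute Galois group of $F$ is $\widehat{\mathbb Z}^n$, which has finitely many open subgroups of each index. Over a perfect field with this property, $H^1$ of a linear algebraic group is finite ([Srr] III.4.3, Theorem 4).

We now assume $n\ge\nu(A)$ and count the orbits. This will also prove (3) $\Rightarrow$ (4).

Choose $\Sigma$ as in {\bf 9} and a surjection $\eta:\Gamma=\mu_m(k)^n\to\Sigma$. Note that $m\ge2$. Let $\mathfrak a\neq0$ be the sum of all the $\Sigma$-stable ideals of $\mathfrak s$ without nonzero fixed vectors, and write $\mathfrak s=\mathfrak a\times\mathfrak b$. Let $G$ be the simply connected group with Lie algebra $\mathfrak a$. By (9.1), $\eta$ induces an irreducible cocycle in $\Aut(G)(k)$, and we are in case (L) of {\bf 3}.

By Mostow's theorem [Mst], $\Sigma$ lies in a Levi subgroup of $H$. This gives a $\Sigma$-equivariant homomorphism $G\to H$ lifting the inclusion $\mathfrak a\subset\mathfrak s$, and so a homomorphism $\fG\to{}_\eta H$. Let $\cE_c$ be the image of $E_c$ under
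$$H^1(R,\fG)\to H^1(R,{}_\eta H)\simeq H^1(R,H).$$
The twist of $\mathfrak s\otimes R$ by $\cE_c$ is $\Lie(\fG_c)\times\mathcal B$, where $\mathcal B$ is the multiloop algebra of $\mathfrak b$ given by $\eta$.

The group of $k$-automorphisms of $R$ is $\Theta\rtimes\mathrm{GL}_n(\mathbb Z)$, where $\Theta=(k^\times)^n$ scales the variables. The stabilizer of $Z$ in the torus $Y$ is a closed subgroup. It meets the $m$-torsion $\Gamma$ trivially because $h$ is admissible. So it is finite, say of order $b$.

{\it Claim. Each $\Theta$-orbit contains $\cE_c$ for at most $b$ values of $c$.}

Fix $c_0$, and suppose that $\cE_c={}^a\cE_{c_0}$ with $a\in\Theta$. Extend $a$ to a scaling $\tilde a$ of the $z_i$. It commutes with $\Gamma$ and fixes the constant cocycle $\eta$. Put $h'={}^{\tilde a}h$ and $w'={}^{\tilde a}u(p_{c_0})$. Then $h'$ is admissible of the same degree as $h$, and
$$\Lie(\fG_c)\times\mathcal B\simeq\Lie(\fG(h',w'))\times\mathcal B$$
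as Lie algebras over $R$. Over $K$, no simple ideal of either first factor has a proper parabolic subalgebra, by Proposition 5 (i). Every simple ideal of $\mathcal B_K$ has one, by (9.1) and the choice of $\mathfrak a$. So the isomorphism matches the first factors. Since $\Aut(G)=\Aut(\mathfrak a)$, we get $\fG_c\simeq\fG(h',w')$. By Proposition 7 (i), $\gamma\tilde a$ stabilizes $Z$ for some $\gamma\in\Gamma$. This leaves at most $b$ possibilities for $a$. Each $a$ determines the isomorphism class of $\fG_c$, and hence determines $c$. The claim follows.

As $\mathrm{GL}_n(\mathbb Z)$ is countable, each orbit of $\Theta\rtimes\mathrm{GL}_n(\mathbb Z)$ contains $\cE_c$ for at most countably many $c$. If $k$ is uncountable this gives $|k|$ orbits.

If $k$ is countable, we must show that there are infinitely many orbits. Suppose that all the $\cE_c$ lie in the orbits of $\cE_{c_1},\dots,\cE_{c_r}$. Choose a finitely generated subfield $k_0\subset k$ that contains $\mu_m(k)$ and the $c_i$, and over which $H$, the cocycles, the map $G\to H$, $h$ and $u$ are defined. The group $\operatorname{Aut}(k/k_0)$ acts on $H^1(R,H)$ through the coefficients, and ${}^\tau\cE_c=\cE_{\tau(c)}$. This action normalizes $\Theta$ and commutes with $\mathrm{GL}_n(\mathbb Z)$. It therefore stabilizes the $\Theta$-orbit of ${}^x\cE_{c_i}$, for all $x\in\mathrm{GL}_n(\mathbb Z)$ and all $i$. By the claim, every $c\in k$ has at most $b$ conjugates under $\operatorname{Aut}(k/k_0)$. This is absurd, since roots of unity have unbounded degree over $k_0$.

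In both cases (0.2) gives the opposite inequality, so there are exactly $|k|$ orbits.

Finally, let $A=A^2$ have centroid $k$. We use the centroid as in [Pzl1]. A form $\mathcal L$ satisfies $\mathcal L=\mathcal L^2$, so the elements of its centroid as a $k$-algebra are $R$-linear. The $R$-linear centroid commutes with flat base change, hence equals $R$ by descent. A $k$-isomorphism of forms is thus semilinear with respect to a $k$-automorphism of $R$. So the $k$-isomorphism classes are the orbits that we have just counted.
\end{proof}

For $n=1$ condition (4) always holds. In that case $H^1(F,H)$ is the set of conjugacy classes of $H/H^\circ$ ([Srr] III.2.4), and we recover the classification over $R$ in [Pzl1] Proposition 10. The algebras considered there satisfy $\Aut(A)=\Aut(\g)$ for a semisimple Lie algebra $\g$, so $\nu(A)=\nu(\g)$.

We now compute this number. The ingredients are known in other settings: see [GP1] and [ABP] for pairs of automorphisms, [BFM] for triples in simply connected groups, and [EK] for gradings of the classical algebras.

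\begin{claim}{Proposition 11}
For a nonzero semisimple Lie algebra, $\nu$ is the minimum of its values on the simple ideals. For $\g$ simple the values are as follows.

{\rm (i)} $\nu(\g)=2$ if and only if $\g$ is of type $A$.

{\rm (ii)} $\nu(\g)=3$ if $\g$ is of type $G_2$, $F_4$, $E_6$, $E_7$ or $E_8$.

{\rm (iii)} Let $\g=\mathfrak{so}_N$ with $N\ge7$ and $\epsilon=1$, or $\g=\mathfrak{sp}_N$ with $N\ge4$ and $\epsilon=-1$. Then $\nu(\g)$ is the least $n$ for which there is an integer $r\ge0$ with
$$2r\le n,\qquad 2^r\mid N,\qquad N\le2^{n-1}(2^r+\epsilon).$$
\end{claim}

\begin{proof}
Suppose that $\mathfrak a^\Sigma=0$, and let $\mathfrak a_1$ be a simple ideal of $\mathfrak a$. Its stabilizer in $\Sigma$ needs no more generators than $\Sigma$ does. It fixes no nonzero vector of $\mathfrak a_1$, as one sees by summing over the orbit of such a vector. Conversely, automorphisms of a simple ideal extend by the identity on the other ideals. This proves the first assertion.

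(i) Every generator of the centre of $\mathrm{SL}_N$ is the commutator of two elements of finite order, namely multiples of a diagonal matrix and of a cyclic permutation matrix. Only scalars commute with both. So $\nu(\mathfrak{sl}_N)=2$.

Conversely, let $\sigma$ and $\tau$ be commuting automorphisms of $\g$ of finite order, with no common nonzero fixed vector. We may assume $k=\mathbb C$. By [Kac] Theorem 8.5 and Proposition 8.6, the $\mathbb Z$-graded loop algebra of $\sigma$ is the derived algebra modulo its centre of an affine algebra, with Chevalley generators of degrees $s_0,\dots,s_l\ge0$. The nodes with $s_j=0$ give the semisimple part of the degree zero component $\g^\sigma$. Since $\tau$ has no nonzero fixed vector on $\g^\sigma$, this semisimple part is zero by [BM]. So all $s_j$ are positive, $\mathfrak h=\g^\sigma$ is the Cartan subalgebra, and the part of positive degree is $\mathfrak n_+$.

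Therefore $\tau$ permutes the weights of $\mathfrak h$ on $\mathfrak n_+/[\mathfrak n_+,\mathfrak n_+]$, which are the $l+1$ simple roots. It preserves the Killing form, so it acts by a symmetry of the affine diagram. The simple roots span the $l$-dimensional space $\mathfrak h^*$, on which $\tau$ fixes no nonzero vector. Hence $\tau$ has a single orbit on the nodes. This forces the diagram to be $A_l^{(1)}$, and $\g$ to be of type $A_l$.

(ii) By (i) we need only produce three automorphisms. Let $G$ be the simply connected group of $\g$. In the extended Dynkin diagram let $\beta$ be the branch node in type $E$, and the long end of the multiple edge in types $G_2$ and $F_4$. Removing $\beta$ leaves, in the order of the statement,
$$2A_1,\qquad 2A_2,\qquad 3A_2,\qquad 2A_3+A_1,\qquad A_5+A_2+A_1.$$
By Borel--de Siebenthal theory, the corresponding semisimple subgroup $G_\beta$ is the centralizer of an element $x\in G$ of finite order. Each chain is attached to $\beta$ by one of its end nodes $\alpha$, and $\langle\alpha,\beta^\vee\rangle=-1$. The coroot $\beta^\vee$ therefore defines an element of the kernel of the universal covering $\prod_i\mathrm{SL}_{N_i}\to G_\beta$ whose $i$-th component generates the centre of $\mathrm{SL}_{N_i}$. Write this element as a commutator, factor by factor, as in (i). The images in $G_\beta$ of the two elements so obtained commute with each other and with $x$. Together with $x$ they fix no nonzero vector of $\g$.

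(iii) Let $W$ be the natural module, with its $\epsilon$-symmetric form. Leave $\mathfrak{so}_8$ aside for the moment. Then $\operatorname{Aut}(\g)$ is the isometry group of $W$ modulo $\pm1$. Generators of $\Sigma$ lift to isometries $x_1,\dots,x_n$ that commute up to sign and generate a finite group. The signs define an alternating form on $\mathbb F_2^n$, say of rank $2r$. After a change of generators by $\mathrm{GL}_n(\mathbb Z)$, we may assume that $x_{2i-1}$ and $x_{2i}$ anticommute for $i\le r$, and that all other pairs commute.

The simple modules for these relations have dimension $2^r$. They are classified by the $n$ nonzero scalars through which $x_1^2,\dots,x_{2r}^2,x_{2r+1},\dots,x_n$ act. Each is a tensor product of $r$ two-dimensional modules and a character. Duality inverts the scalars, so the self-dual simple modules are those with all scalars equal to $\pm1$. A self-dual two-dimensional factor is symplectic if both its scalars are $-1$, and orthogonal in the three other cases. The number of simple modules carrying a nonzero invariant $\epsilon$-symmetric form is thus
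$$2^{n-2r}\cdot\tfrac12(4^r+\epsilon2^r)=2^{n-r-1}(2^r+\epsilon).$$

Now $\g$ is equivariantly isomorphic to the space of $(-\epsilon)$-symmetric bilinear forms on $W$. Such a form, invariant and nonzero, exists exactly when $W$ has a simple constituent that is not self-dual, or is repeated, or is self-dual of type $-\epsilon$. So $\g^\Sigma=0$ if and only if $W$ is a sum of distinct simple modules of type $\epsilon$. A sum of this kind of dimension $N$ exists if and only if $2^r$ divides $N$ and $N\le2^{n-1}(2^r+\epsilon)$. Conversely, any such sum defines a group $\Sigma$ as required.

For $\mathfrak{so}_8$ the formula gives $3$. The construction shows that $\nu\le3$, and (i) gives equality.
\end{proof}

For simple Lie algebras we arrive at the following picture.

\begin{claim}{Corollary 12}
Let $\g$ be a finite dimensional simple Lie algebra over $k$. If $n<\nu(\g)$, the forms of $\g\otimes R$ are finite in number and all are multiloop algebras. If $n\ge\nu(\g)$, there are $|k|$ forms that are pairwise non-isomorphic over $k$ and have no $R$-automorphism other than the identity. None of them is isomorphic over $k$ to a multiloop algebra of $\g$.

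In nullity $3$, all forms are multiloop algebras if and only if $\g$ is of type $B_l$ with $l\ge4$, $C_l$ with $l\ge3$, or $D_l$ with $l\ge7$.
\end{claim}

\begin{proof}
In the proof of Theorem 10 we now have $\mathfrak s=\mathfrak a=\g$, and the form given by $\cE_c$ is $\Lie(\fG_c)$. These forms meet $|k|$ isomorphism classes over $k$, and they have trivial automorphism group over $R$ by Proposition 7 (iii). A multiloop algebra always has a nontrivial automorphism that is linear over its centroid: one of the $\sigma_i$, or any nontrivial automorphism of $\g$ if all the $\sigma_i$ are trivial. The last assertion is read off from Proposition 11.
\end{proof}

\head{Remark 13.}
The octonions and the Albert algebra have the automorphism groups of the Lie algebras of types $G_2$ and $F_4$. So Corollary 12 holds for them with $\nu=3$.

Replacing $p_c$ by $y^N+c_{N-1}y^{N-1}+\dots+c_1y$ gives, for $n\ge\nu(\g)$, families with any number of parameters whose members are pairwise non-isomorphic over $R$. We do not claim that the construction of {\bf 6} yields all the forms that are not multiloop algebras, and we have not classified them.

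\head{References.}
\smallskip
{\small\parindent=0pt

[ABP] B. Allison, S. Berman and A. Pianzola, {\it Multiloop algebras, iterated loop algebras and extended affine Lie algebras of nullity 2}, J. Eur. Math. Soc. 16 (2014).

[BFM] A. Borel, R. Friedman and J. Morgan, {\it Almost commuting elements in compact Lie groups}, Mem. Amer. Math. Soc. 157 (2002).

[BM] A. Borel and G. D. Mostow, {\it On semi-simple automorphisms of Lie algebras}, Ann. of Math. 61 (1955).

[CGP1] V. Chernousov, P. Gille and A. Pianzola, {\it Torsors over the punctured affine line}, Amer. J. Math. 134 (2012).

[CGP2] V. Chernousov, P. Gille and A. Pianzola, {\it A classification of torsors over Laurent polynomial rings}, Comment. Math. Helv. 92 (2017); arXiv:1510.05621.

[EK] A. Elduque and M. Kochetov, {\it Gradings on simple Lie algebras}, Amer. Math. Soc., 2013.

[Fdr] R. Fedorov, {\it Affine Grassmannians of group schemes and exotic principal bundles over $\mathbb A^1$}, Amer. J. Math. 138 (2016).

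[FP] R. Fedorov and I. Panin, {\it A proof of the Grothendieck--Serre conjecture on principal bundles over regular local rings containing infinite fields}, Publ. Math. IH\'ES 122 (2015).

[GP1] P. Gille and A. Pianzola, {\it Galois cohomology and forms of algebras over Laurent polynomial rings}, Math. Ann. 338 (2007).

[GP2] P. Gille and A. Pianzola, {\it Isotriviality and \'etale cohomology of Laurent polynomial rings}, J. Pure Appl. Algebra 212 (2008).

[GP3] P. Gille and A. Pianzola, {\it Torsors, reductive group schemes and extended affine Lie algebras}, Mem. Amer. Math. Soc. 226 (2013); arXiv:1109.3405.

[Kac] V. Kac, {\it Infinite dimensional Lie algebras}, third edition, Cambridge University Press, 1990.

[KPS] M.-A. Knus, R. Parimala and R. Sridharan, {\it Non-free projective modules over $\mathbb H[X,Y]$ and stable bundles over $\mathbb P_2(\mathbb C)$}, Invent. Math. 65 (1981).

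[Mst] G. D. Mostow, {\it Fully reducible subgroups of algebraic groups}, Amer. J. Math. 78 (1956).

[OS] M. Ojanguren and R. Sridharan, {\it Cancellation of Azumaya algebras}, J. Algebra 18 (1971).

[Prm] R. Parimala, {\it Failure of a quadratic analogue of Serre's conjecture}, Amer. J. Math. 100 (1978).

[Pzl1] A. Pianzola, {\it Affine Kac-Moody Lie algebras as torsors over the punctured line}, Indag. Math. 13 (2002); arXiv:math/0203277.

[Pzl2] A. Pianzola, {\it Vanishing of $H^1$ for Dedekind rings and applications to loop algebras}, C. R. Math. Acad. Sci. Paris 340 (2005).

[Rgn] M. S. Raghunathan, {\it Principal bundles on affine space and bundles on the projective line}, Math. Ann. 285 (1989).

[Srr] J.-P. Serre, {\it Galois cohomology}, Springer, 1997.

[Stv] A. Stavrova, {\it Torsors of isotropic reductive groups over Laurent polynomials}, Doc. Math. 26 (2021); arXiv:1909.01984.
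\par}

\end{document}
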